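\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Ent}{Ent}

\title[Hard balls out of equilibrium]{Failure of the infinite volume limit for hard balls out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\geq 2$ we construct a translation invariant state of identical hard balls whose finite volume dynamics almost surely has no limit. The state has finite entropy per unit volume, bounded speeds and arbitrarily large distances between the balls. The infinite dynamics was known to be well defined for hard balls in equilibrium, and for smooth potentials in the plane out of equilibrium.
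\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider infinitely many balls of unit mass and unit diameter in $\R^d$, colliding elastically. For an integer $N$, keep the balls whose centers initially lie in $\Lambda_N=[-N,N]^d$ and let them move in otherwise empty space. We call the result the $N$-th \emph{finite volume motion}. The usual way to define the dynamics of an infinite system is to take a limit of finite ones. We address the problem of whether this can be done, almost surely, for a homogeneous gas of hard balls which is not in equilibrium.

The answer is negative, even for dilute states with bounded speeds and finite specific entropy $h$. Finiteness of $h$ implies that in every bounded region the state has a density with respect to Lebesgue measure. Hence the failure is not caused by the null sets, such as triple collisions, on which finite systems are already ill defined. Motions, clusters and $h$ are defined in Section \ref{prelim}.

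\begin{theorem}\label{main}
Let $d\geq 2$ and $L>1$. There exist $T<\infty$ and a translation invariant, ergodic law $\mu$ with $h(\mu)<\infty$ such that the following holds $\mu$-almost surely.
\begin{enumerate}[(i)]
\item At time $0$, all distances between centers are at least $L$ and all speeds are at most $1$.
\item There are two sequences of values of $N$ along which the finite volume motions converge on $[0,T]$ to two different motions of the infinite system.
\item In each of these two motions, every ball has at most three collisions and every cluster is finite.
\end{enumerate}
\end{theorem}

States with this defect can be found next to every state of finite entropy. In particular, they can be found next to every translation invariant Gibbs state of hard balls.

\begin{corollary}\label{dense}
Let $d\geq2$ and let $\nu$ be a translation invariant law of hard ball configurations with $h(\nu)<\infty$. For every $\eta>0$ and every bounded Borel set $\Delta\subset\R^d$ there are $T\in(0,\eta]$ and a translation invariant, ergodic law $\mu$ with bounded speeds such that $h(\mu)\leq h(\nu)+\eta$, the restrictions of $\mu$ and $\nu$ to $\Delta$ are within $\eta$ in total variation, and part (ii) of Theorem \ref{main} holds $\mu$-almost surely.
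\end{corollary}

For individual configurations, one cannot even pass to a subsequence.

\begin{theorem}\label{escape}
Let $d\geq2$ and $L>1$. There are $T<\infty$ and a configuration satisfying part (i) of Theorem \ref{main} with the following property. The finite volume motions converge on $[0,t]$ for every $t<T$, and in the limit one ball tends to infinity as $t\uparrow T$. Hence no subsequence converges to a motion on $[0,T]$.
\end{theorem}

The condition $d\geq2$ cannot be removed. On the line, collisions only permute velocities. If $L>1$ is fixed, a disturbance therefore travels through a configuration satisfying (i) at a bounded speed.

\medskip

The study of infinite Newtonian systems goes back to Lanford \cite{La68,La75} and Sinai \cite{Si74}, who constructed motions which split into finite clusters. Alexander \cite{Al76} defined a class of regular solutions for hard balls. He proved that a configuration has at most one of them, and that one exists almost surely in every \emph{equilibrium} state. Special configurations with more than one solution were already known; see \cite{La75,Al76}.

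Out of equilibrium, Dobrushin and Fritz \cite{DF77} treated potentials with a hard core on the line. In \cite{FD77} they constructed the dynamics in the plane for finite range potentials which may have a power singularity at the origin. Their theorem applies to every configuration with at most logarithmic fluctuations of energy, so it covers all configurations satisfying (i). It was extended to infinite range in \cite{BPY99}. Bounded potentials in $\R^3$ were treated in \cite{CMP00}. Existence of solutions for translation invariant states with smooth interactions was obtained in \cite{SS85}. These results leave open the case of hard balls out of equilibrium when $d\geq2$. Our theorems show that the result of \cite{FD77} does not extend to hard discs, either for all configurations or almost surely for states of finite entropy.

The plane is the delicate case. It was observed in \cite{FD77} that in dimension three, unlike dimension two, conservation of energy does not prevent its concentration in finite time. We get around the planar obstruction with the ``fuse'' of Section \ref{fuses}. Several other ingredients are known. Rows of almost touching discs, crossed by a pulse before the slow discs have time to move, are used in \cite{BD19} to produce many collisions. Logical gates made of colliding balls are due to Fredkin and Toffoli \cite{FT82}. The layout in Section \ref{tree} is the classical H-tree.

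\section{Preliminaries}\label{prelim}

\subsection{General notation.}
We write $|\cdot|$ for the Euclidean norm and for volume, and $a\land b=\min(a,b)$. It is enough to prove the theorems for integer $L\geq3$, and we fix such an $L$. The letter $C$ denotes constants which, unless stated otherwise, depend only on $L$ and $d$. The position of a ball is the position of its center, and distances between balls are distances between centers.

\subsection{Motions.}
A configuration is a countable set of pairs $(x_i,v_i)\in\R^d\times\R^d$ with $|x_i-x_j|>1$ for $i\ne j$. A \emph{motion} is a family of continuous paths $x_i(t)$ such that $|x_i(t)-x_j(t)|\geq1$ and no ball touches two others at once. Each path is piecewise affine, with finitely many pieces on compact time intervals. Velocities change only at contacts, according to the rule
\begin{align}\label{law}
v_i'=v_i-(u\cdot\bn)\bn,\qquad v_j'=v_j+(u\cdot\bn)\bn,\qquad u=v_i-v_j,\quad \bn=x_i-x_j.
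\end{align}
A finite configuration has at most one motion. A \emph{cluster} is a connected component of the graph in which two balls are joined if they collide. Convergence of motions means uniform convergence of each path. In all our examples, each path will in fact be eventually independent of $N$ along the relevant sequence.

Multiplying all velocities by a positive constant only changes the unit of time. So in (i) it suffices to obtain some bound for the speeds, and we may start the motion at any time.

\begin{remark}\label{right}
Suppose that $v_i$ is parallel to $\bn$ and $v_j$ is orthogonal to $\bn$. Then \eqref{law} gives $v_i'=0$ and $v_j'=v_i+v_j$. Thus one ball stops and the other takes all the energy.
\end{remark}

\subsection{Entropy.}\label{entropy}
Let $\pi$ be the Poisson process on $\R^d\times\R^d$ with intensity $\alpha\,dx\,\varphi(v)dv$, where $\alpha>0$ and $\varphi$ is a fixed Maxwellian probability density. Let $\mu_\Lambda$ be the law, under $\mu$, of the balls with centers in $\Lambda$. Put
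\begin{align*}
h(\mu)=\limsup_{N\to\infty}|\Lambda_N|^{-1}\Ent(\mu_{\Lambda_N}\mid\pi_{\Lambda_N}),
\end{align*}
where $\Ent$ is relative entropy. Recall that relative entropy is convex, is additive for product measures, and does not increase under restriction.

\section{The main example}\label{example}

\subsection{Informal description.}
We work in the plane. The energy available within distance $R$ can give one disc a speed of order $R$, but not more. So free flight alone cannot bring a signal from infinity in finite time. However, at a collision a signal jumps by a whole diameter at once.

A \emph{fuse} is a family of slow discs moving in nearly parallel lanes. They start far apart, and for a brief moment they form an almost touching row. If left alone, they pass one another with no collisions. If the first one is hit at the right time, a pulse runs along the row and collects the energy of each disc, as in Remark \ref{right}. After $j$ collisions its speed is about $j^{1/2}$ and the next gap is about $j^{-3/4}$. The total time is therefore bounded, however long the fuse is.

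We place finite fuses, each with its own igniter, along the edges of a binary tree which has leaves but no root. A pulse which reaches the end of its fuse interrupts the fuses of the next smaller size. Thus a fuse burns to the end only if its parent does not. In a finite volume, the outcome near the origin depends on the parity of the first ancestor cut by the boundary.

Finally we add noise. Fuses of length $\ell$ contain about $\ell^{-1}$ discs per unit area, and they tolerate errors of size $\exp(-\ell^{4/5})$. This makes the entropy finite.

\subsection{Fuses.}\label{fuses}
Let $K=2L\geq6$. Choose a $K$-periodic real sequence $(b_j)$ with $b_0=0$ and $b_1+\dots+b_{K-1}=0$ such that the differences $\beta_j=b_j-b_{j-1}$ satisfy
\begin{align}\label{beta}
|\beta_j|\geq1,\qquad |\beta_i-\beta_j|\geq2\quad\text{if } i\not\equiv j \pmod K.
\end{align}
This is possible because each $\beta_j$ and each such $\beta_i-\beta_j$ is a non-zero linear form in at most four of the variables $b_1,\dots,b_{K-1}$, and so is not a multiple of their sum. We take a generic point with sum zero and rescale it. Let
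\begin{align*}
B=\max_j\max(|b_j|,|\beta_j|),\qquad A=4LB,\qquad H=2A,\qquad \delta=1/(100B).
\end{align*}

Let $\sigma$ be a large number. In this subsection, $C$ does not depend on $\sigma$. Define
\begin{gather*}
a_0=\sigma,\qquad a_j=a_{j-1}-b_{j-1}\beta_j/a_{j-1},\\
V_j=(a_j,b_j),\qquad s_j=|V_j|,\qquad e_j=V_j/s_j,\\
w_j=V_j-V_{j-1}=(-b_{j-1}\beta_j/a_{j-1},\ \beta_j).
\end{gather*}
Then $w_j\cdot V_{j-1}=0$, so $s_j^2=s_{j-1}^2+|w_j|^2$. For large $\sigma$, induction gives $a_j\geq s_j/2$, $1\leq|w_j|\leq2B$ and
\begin{align}\label{speed}
\sigma^2+j\leq s_j^2\leq\sigma^2+4B^2j.
\end{align}

\begin{definition}
Let $n$ be a positive multiple of $K$ and put $g_j=s_j^{-3/2}$. Let times $t_j$ and points $X_j,Y_j$ satisfy
\begin{align*}
t_{j+1}=t_j+g_j/s_j,\qquad Y_j=X_j+g_je_j,\qquad X_{j+1}=Y_j+e_j,\qquad 0\leq j<n.
\end{align*}
A \emph{fuse} consists of discs $0,1,\dots,n$ whose paths, before any collision, are
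\begin{align*}
f_0(t)=X_0+(t-t_0)V_0,\qquad f_j(t)=X_j+(t-t_j)w_j,\quad 1\leq j\leq n.
\end{align*}
A \emph{fuse with a gate} is defined in the same way, except that $g_m=10H$ for one multiple $m$ of $K$ with $0<m<n$. The \emph{axis} is the horizontal line through $X_m$ if there is a gate, and through $X_n$ otherwise. We call disc $0$ the \emph{igniter} and disc $n$ the \emph{bullet}.
\end{definition}

Note that $V_0$, $V_m$ and $V_n$ are horizontal. By \eqref{speed}, for large $\sigma$,
\begin{align}\label{time}
t_n-t_j\leq C(\sigma^2+j)^{-1/4}\leq\delta/4,\qquad 0\leq j\leq n.
\end{align}

\begin{lemma}\label{fuse}
If $\sigma$ is large enough, depending only on $L$, then the following holds for every fuse, with or without a gate, such that $t_0,t_n\in[-\delta,\delta]$, and for $t\in[-3L,1]$.
\begin{enumerate}[(i)]
\item If the igniter is removed, possibly together with other discs, then the remaining discs follow the paths $f_j$ and stay at least $1+s_n^{-3}$ apart.
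\item Suppose that only discs $0,\dots,q$ are present. Then for $j<q$, disc $j$ hits disc $j+1$ at time $t_{j+1}$ and stops at $Y_j$. Disc $q$ leaves with velocity $V_q$. There are no other collisions, and the distance between discs $j$ and $j+1$ is at least $1+(|t-t_{j+1}|\land s_n^{-3})$.
\item In both cases, non-consecutive discs stay at least $3/2$ apart. All discs stay within $A$ of the axis, and within $0.1$ of it when $|t|\leq\delta$.
\item For $t\leq-L$, all distances are at least $L+1$, all speeds are at most $\sigma$, and the first coordinates increase with $j$ in steps of at least $0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b_m=0$, the second coordinate of $X_j-X_0$ equals
$\sum_{i<j}b_i(1+s_i^{-3/2})/s_i$. The partial sums of $(b_i)$ are bounded and the weights decrease, so summation by parts bounds this by $C/\sigma$. Hence we may assume that all $X_j$ and $Y_j$ lie within $0.01$ of the axis. We may also assume that $g_j\leq0.01$ for $j\neq m$, and that the first coordinate of $e_j$ is at least $0.99$. Finally, for $j\geq1$ we may assume that the first coordinates of $f_j(t)$ and $X_j$ differ by at most $0.01$.

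These bounds give (iii) for the paths described in (i) and (ii). Indeed, non-consecutive discs are separated by their first coordinates, and all vertical velocities are bounded by $B$.

Let $t\leq-L$. The second coordinate of $f_j(t)$, $j\geq1$, is within $0.02$ of $t\beta_j$. By \eqref{beta}, discs $i,j\geq1$ with $0<|i-j|<K$ are at least $2L-0.04$ apart. If $|i-j|\geq K$, their first coordinates differ by at least $1.98L-0.02$. The igniter is at least $\sigma(L-\delta)$ behind $X_0$. This proves (iv).

To prove (i), let $1\leq j<n$. The case $j=m$ is clear, so let $j\neq m$. Write $s=s_j$, $g=s^{-3/2}$ and $u=w_{j+1}-w_j$. Then
\begin{align*}
f_{j+1}(t)-f_j(t)=(1+g)e_j-(g/s)w_{j+1}+(t-t_j)u.
\end{align*}
We have $|u|\geq2$ and $u\cdot e_j=-|w_j|^2/s$. So the component of $e_j$ orthogonal to $u$ has length at least $1-C/s^2$. Projecting orthogonally to $u$ we obtain, for large $\sigma$,
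\begin{align}\label{miss}
|f_{j+1}(t)-f_j(t)|\geq(1+g)(1-C/s^2)-2Bg/s\geq1+g/2\geq 1+s_n^{-3}.
\end{align}

Now consider the paths in (ii). At time $t_{j+1}$, disc $j$ is at $Y_j$ with velocity $s_je_j$, and disc $j+1$ is at $Y_j+e_j$ with velocity $w_{j+1}\perp e_j$. By Remark \ref{right}, the first stops and the second acquires velocity $V_{j+1}$. It remains to bound the distance between these discs. If $j\geq1$ and $t\leq t_j$, we use (i). At all other times $t\leq t_{j+1}$, the $e_j$-component of their relative position is $1+s_j(t_{j+1}-t)$. After $t_{j+1}$, it grows at rate $V_{j+1}\cdot e_j=s_j$ as long as disc $j+1$ moves, and then remains constant. Every completed flight lasts at least $s_n^{-5/2}$, so the bound follows.
\end{proof}

We now fix $\sigma\geq10A$ for which the lemma holds, and put $W=4\sigma L+20H$.

\subsection{The tree.}\label{tree}
Let $D$ be a large integer. From now on, statements are made for all sufficiently large $D$, and $C$ does not depend on $D$.

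For $k\geq0$, we tile the plane by a translate of the standard lattice tiling by rectangles of size $2^{\lceil k/2\rceil+1}D\times2^{\lfloor k/2\rfloor+1}D$. These rectangles are the \emph{cells} of level $k$. We require each cell of level $k\geq1$ to be the union of two cells of level $k-1$, its \emph{children}. Let $Q_k$ be the cell of level $k$ containing the origin. We choose the tilings at random: the origin is uniformly distributed in $Q_0$, and $Q_k$ is either half of $Q_{k+1}$ with probability $1/2$, all choices being independent.

The origin is then uniform in every $Q_k$, and almost surely the $Q_k$ exhaust the plane. The law of the tilings is the Haar measure on an inverse limit of tori. Translations act on this compact group by rotations with dense orbits, so the law is invariant and ergodic. The centers $o(Q)$ of all cells lie in one translate of $D\Z^2$, which we call the \emph{grid}.

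Put $\ell_0=D$ and $\ell_k=2^{\lfloor(k-1)/2\rfloor}D$ for $k\geq1$. A cell $Q$ of level $k\geq1$ has size $4\ell_k\times2\ell_k$ if $k$ is odd and $4\ell_k\times4\ell_k$ if $k$ is even. Its \emph{bar} $I(Q)$ is the segment joining the centers of its children. The bar has length $2\ell_k$ and midpoint $o(Q)$, and its distance from $\partial Q$ is $\ell_k$. It is perpendicular to the bars of the children. Inside a child, it runs along the line which divides that child. Therefore,
\begin{align}\label{inside}
\begin{gathered}
I(Q)\text{ meets the interior of a cell }Q'\text{ only if}\\
Q'\text{ is }Q,\text{ a child of }Q,\text{ or an ancestor of }Q.
\end{gathered}
\end{align}

The \emph{strip} $S(Q)$ is the $W$-neighborhood of $I(Q)$ in the maximum norm. For a cell of level $k\geq0$, the \emph{hub} $U(Q)$ is the disc with center $o(Q)$ and radius $r_k=\ell_k^{2/3}$. We call a cell $Q$ of level $k\geq1$ \emph{blocked} if it meets the hub of a strict ancestor whose level $j$ satisfies $r_j\geq\ell_k/2$. Otherwise we call it \emph{active}. Cells of level $0$ are not active.

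\begin{lemma}\label{geometry}
(i) Almost surely, $Q_k$ is active for all large $k$.

(ii) Consider the strips of active cells, and the hubs of active cells and of their children. Any two of these sets are at least $D/4$ apart, except for pairs of the form $\{S(Q),U(Q)\}$, $\{S(Q),U(Q')\}$ and $\{S(Q),S(Q')\}$, where $Q'$ is a child of $Q$.
\end{lemma}

\begin{proof}
If $Q_k$ is blocked by $Q_j$ then $|o(Q_j)|\leq r_j+6\ell_k\leq13r_j$. So $Q_k$ is blocked with probability at most $C\sum_{j>k}r_j^2/\ell_j^2\leq C\ell_k^{-2/3}$. Part (i) follows from the Borel--Cantelli lemma.

By \eqref{inside}, two bars are disjoint unless they belong to a parent and its child. Disjoint bars are at least $D$ apart, since they are unions of grid edges. This settles pairs of strips.

Let $Q$ be active of level $k$, and let $Q'$ of level $j$ be neither $Q$ nor a child of $Q$. If $Q'$ is not an ancestor of $Q$ then \eqref{inside} shows that the distance from $U(Q')$ to $I(Q)$ is at least $\ell_j-r_j$. If $Q'$ is an ancestor then this distance is at least $\ell_k/2$. Indeed, either $U(Q')$ misses $Q$, or $r_j<\ell_k/2$ and $o(Q')$ is not interior to $Q$. This settles pairs of a strip and a hub.

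Hubs of cells with disjoint interiors lie well inside these cells. The centers of a cell of level $k$ and of its child are $\ell_k$ apart. In the remaining case, the smaller hub is centered on the bar of an active cell $Q$ of some level $k$, and the larger one belongs to a strict ancestor of $Q$. By the previous paragraph, they are at least $\ell_k/2-r_k$ apart.
\end{proof}

\subsection{The initial conditions.}\label{initial}
Let $Q$ be an active cell of level $k$. We use \emph{local coordinates} $(x,y)$, obtained by a translation and a rotation, in which $o(Q)$ is the origin, $I(Q)$ lies on the $x$-axis, and the bar of the parent lies on the negative $y$-axis.

Place a fuse with a gate on the axis $y=-H$, pointing in the direction of increasing $x$, with
\begin{align*}
X_m=(-5H,-H),\qquad Y_m=(5H,-H).
\end{align*}
Choose $m$ and $n$, depending only on $k$, so that the first coordinates of $X_0$ and $X_n$ are within $2K$ of $-\ell_k+W/2$ and $\ell_k-W/2$, respectively. Then $\ell_k/2\leq m<n\leq3\ell_k$. Put $t_m=\tau_k$, where $\tau_k$ is defined below. The second fuse of $Q$ is the image of the first under the rotation by $180^\circ$ about $o(Q)$, with the same timing.

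Each fuse thus runs at distance $H$ to the right of its bar. If the parent of $Q$ is active, the axes of its fuses are $x=H$ and $x=-H$. The bullet of the first one, once released, moves upwards along a line $x=\chi$. Here $|\chi-H|\leq0.01$, and $\chi$ depends only on $k$. Let $\gamma=1/\sqrt2$. Whether or not the parent is active, we give $Q$ two more discs, called \emph{relays}, at rest at the points
\begin{align*}
(\chi,\,-H+1+\gamma)\qquad\text{and}\qquad(\chi,\,H+1+\gamma).
\end{align*}

If the bullet arrives, it hits the first relay head on, and the first relay then hits the second one. The second relay passes the height $y=4H$ at a time of the form $\tau_{k+1}+\omega_{k+1}$. The delay $\omega_{k+1}$ depends only on $k$. By \eqref{speed} and \eqref{time}, $0<\omega_{k+1}\leq C\ell_k^{-1/4}$. We define
\begin{align*}
\tau_k=\sum_{j>k}\omega_j\leq CD^{-1/4}\leq\delta/4,
\end{align*}
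so that $\tau_{k+1}+\omega_{k+1}=\tau_k$. By \eqref{time}, all times $t_j$ of all fuses lie in $[-\delta/2,\delta/2]$.

The \emph{ideal configuration} consists of the fuses and relays of all active cells, taken at time $-L$. By the choice of $W$, the discs of the fuses of $Q$ then satisfy
\begin{align}\label{place}
5H-1\leq|x|\leq\ell_k-5H,\qquad \bigl||y|-H\bigr|\leq A.
\end{align}
Together with Lemmas \ref{fuse} (iv) and \ref{geometry} (ii), this shows that all initial distances are at least $L+1$. All initial speeds are at most $\sigma$.

\section{Proof of the main theorem}

\subsection{The ideal finite volume motions.}
Call a square $\Lambda$ with sides parallel to the axes \emph{admissible} if each side is at distance greater than $W+1$ from all grid lines parallel to it. To allow for noise, suppose that each ideal initial position has been displaced by at most $0.01$, and say that a disc is \emph{kept} if its displaced position is in $\Lambda$. In this subsection the displacement is only used to select the discs. They start from the ideal data.

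We say that a cell $Q$ \emph{fires} if it is active, $I(Q)\subset\Lambda$, and its parent does not fire. This is a definition by downward induction, because long bars are not contained in $\Lambda$.

\begin{proposition}\label{ideal}
If $\Lambda$ is admissible then the kept discs have a motion on $[-L,\delta]$ with the following properties.
\begin{enumerate}[(i)]
\item A kept bullet has a collision if and only if its cell fires. Every disc has at most three collisions, and every cluster consists of discs of one cell and its parent.
\item For a fixed active cell $Q$ and all admissible $\Lambda$ containing a sufficiently large neighborhood of $Q$, the clusters of the discs of $Q$ depend only on whether $Q$ and its parent fire.
\item Every cluster satisfies the assumptions of Lemma \ref{stable}, with a constant $M$ depending only on $L$ and with $\ell=\ell_k$, where $k$ is the lowest level occurring in the cluster.
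\item Discs in different clusters stay at least $3/2$ apart, unless they are consecutive discs of a fuse. In that case they stay at least $1+\ell_k^{-2}$ apart, where $k$ is the level of the fuse.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe the paths and check that no other contacts occur.

\setcounter{step}{0}
\begin{step}
Let $Q$ be active of level $k$. The endpoints and the midpoint of $I(Q)$ are grid points. Hence admissibility and Lemma \ref{fuse} (iv) imply the following. If $I(Q)$ misses $\Lambda$, no disc of $Q$ is kept. In general, the kept discs of a fuse have consecutive indices. The igniter is kept if and only if the nearby endpoint of $I(Q)$ is in $\Lambda$, and the same is true for the bullet. Each of the relays and of the discs numbered $m$ and $m+1$ is kept if and only if $o(Q)\in\Lambda$.

A fuse whose igniter is not kept moves as in Lemma \ref{fuse} (i). We call the other fuses ignited.
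\end{step}

\begin{step}
Suppose that the parent of $Q$ does not fire. The relays of $Q$, if kept, stay at rest at distance $1+\gamma>1.7$ from the nearest axis. Each ignited fuse moves as in Lemma \ref{fuse} (ii), and releases its last kept disc $q$.

If $q=n$ then $I(Q)\subset\Lambda$, so $Q$ fires and both bullets are released. Each of them goes towards the center of a child, and this center is in $\Lambda$. If the child is active, the rest of the path of the bullet is described in Step 3, applied to the child. Otherwise the bullet flies on.

If $q<n$, the endpoint of $I(Q)$ ahead of disc $q$ is outside $\Lambda$, while the other endpoint is inside. The line perpendicular to $I(Q)$ at the first of these points then misses $\Lambda$. So the child centered there has no kept discs. Disc $q$ flies on, within $0.1$ of its axis.
\end{step}

\begin{step}
Suppose that the parent of $Q$ fires. Then $o(Q)\in\Lambda$ and the relays are kept. The parent's bullet hits the first relay and stops at $(\chi,-H+\gamma)$. The first relay hits the second and stops at $(\chi,H+\gamma)$. We call the two stopped discs the lower and upper obstacles. All of this happens before time $\tau_k$, while the discs of the fuses of $Q$ have $|x|\geq5H-1$. From time $\tau_k$ on, the second relay is on the half-line $\{x=\chi,\ y\geq4H\}$.

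At time $\tau_k$, disc $m$ of each ignited fuse starts to move along its axis with speed $s=s_m$. The upper one hits the upper obstacle from the point $(\chi+\gamma,H)$. By \eqref{law}, these two discs leave with velocities $(-s/2,\pm s/2)$. The lower one hits the lower obstacle from the point $(\chi-\gamma,-H)$, and these two leave with velocities $(s/2,\pm s/2)$. We call the discs leaving these collisions \emph{debris}. Discs with indices above $m$ are not hit and move as in Lemma \ref{fuse} (i). In particular, $Q$ releases no bullet.

The debris stays within distance $1$ of the four half-lines
\begin{align}\label{rays}
(H,H)+p(-1,\pm1),\qquad (H,-H)+p(1,\pm1),\qquad p\geq0.
\end{align}
During $[\tau_k,\delta]$, all nearby discs, other than the obstacles and the discs $m$ of ignited fuses of $Q$, are within $0.1$ of the set
\begin{align*}
\{|y|=H,\ |x|\geq5H-1\}\cup\{|x|=H,\ y\leq-5H\}\cup\{x=H,\ y\geq4H\}.
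\end{align*}
Its three parts contain the fuses of $Q$, the fuses of the parent and the second relay. The set is at distance greater than $H$ from the half-lines \eqref{rays}, and $H\geq24$.

The upper and lower groups do not meet each other either. The lower collision is scheduled $2\chi/s$ later than the upper one. Until that time, the upper debris has $y\geq-1$, whereas the lower disc $m$ and the lower obstacle have $y\leq-H+1$. Afterwards the upper debris has $x\leq1$, whereas the lower obstacle and the lower debris have $x\geq H-1$. If the upper fuse is not ignited, the upper obstacle stays at rest at distance greater than $H$ from the lower half-lines.
\end{step}

\begin{step}
By \eqref{speed}, the discs of $Q$ have speeds at most $C\ell_k^{1/2}$. After its first collision, such a disc travels a distance at most $C\ell_k^{1/2}$, which is much smaller than $r_{k-1}$. Hence the discs of $Q$ remain in the union of $S(Q)$, $U(Q)$ and the hubs of the children of $Q$. By Lemma \ref{geometry} (ii), discs of different cells can come close only if one cell is the parent of the other.

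Use the local coordinates of the child. The parent's discs have $y\leq-5H$, except for a disc released towards the child. The child's discs have $|y|\leq2H$, except for the debris and the second relay. Apart from debris, the two fuses of one cell stay at least $2H-2A$ apart. All the exceptional discs were treated in Steps 2 and 3.

It follows that the paths form a motion, and that two discs which neither collide nor are consecutive in a fuse stay at least $3/2$ apart. Since $s_n^{-3}\geq\ell_k^{-2}$, Lemma \ref{fuse} gives (iv).

A bullet or a first relay has at most three collisions, and any other disc has at most two. A cluster contains discs of two cells only in the situation of Step 3. It then consists of one fuse of the firing parent, the relays of $Q$, and the discs $0,\dots,m$ of the ignited fuses of $Q$. Every other cluster is a single disc or is contained in one fuse. This proves (i) and (ii).

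It remains to verify (iii). The cluster has at most $C\ell$ discs and collisions, and its speeds are at most $C\ell^{1/2}$. No pair collides twice. At the collision of discs $j-1$ and $j$ of a fuse we have $|u|=s_j$ and $|u\cdot\bn|=s_{j-1}\geq s_j/2$. The other collisions have $|u|\geq\sigma$ and $|u\cdot\bn|\geq\gamma|u|$. All collisions occur in $[-\delta/2,\delta/2]$, and those of one disc are at least $\ell^{-5/4}/C$ apart. For consecutive discs of a fuse, \eqref{margin} follows from Lemma \ref{fuse}. In the other colliding pairs, the two discs approach and separate with normal speed at least $1$ whenever they are less than $3/2$ apart. So \eqref{margin} holds for them as well.\qedhere
\end{step}
\end{proof}

\subsection{The random initial state.}

\begin{proof}[Proof of Theorem \ref{main}]
\setcounter{step}{0}
\begin{step}
We define $\mu$. If $d\geq3$, we put a copy of the same ideal configuration in each plane $\R^2\times\{z\}$, $z\in\zeta+D\Z^{d-2}$, where $\zeta$ is uniform modulo $D\Z^{d-2}$ and independent of the tilings. The grid is now a translate of $D\Z^d$. We refer to the tilings and $\zeta$ together as the layout.

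Given the layout, we perturb the position and the velocity of every ball of level $k$ by vectors which are uniform in the ball of radius
\begin{align*}
\eps_k=\exp(-\ell_k^{4/5})
\end{align*}
in $\R^d$. All these vectors are independent. Let $\mu$ be the resulting law. Distances are at least $L$ and speeds are at most $\sigma+1$, so (i) holds after a change of the unit of time.

The law $\mu$ is translation invariant. Given the layout, distant regions are independent. So for a bounded local function $F$, the spatial averages of $F-E(F\mid\text{layout})$ tend to $0$ in mean square. Since the layout is ergodic, so is $\mu$.
\end{step}

\begin{step}
We estimate the entropy. By convexity, we may condition on the layout. Space is then divided into small neighborhoods of the ideal positions, each containing exactly one center, and an empty remainder. Both the conditional law and $\pi$ are products over these regions.

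An empty region contributes $\alpha$ times its volume. A ball of level $k$ contributes at most $C'+2d\log(1/\eps_k)$, where $C'$ depends on $L$, $d$, $\pi$ and the unit of time, but not on $k$ or $D$. A cell of level $k$ has area at least $8\ell_k^2$ and at most $8\ell_k$ discs. So the expected number of balls of level $k$ per unit volume is at most $\ell_k^{-1}$. Summing over the regions which meet $\Lambda_N$, we obtain
\begin{align}\label{cost}
h(\mu)\leq\alpha+\sum_{k\geq1}\ell_k^{-1}\bigl(C'+2d\,\ell_k^{4/5}\bigr)<\infty.
\end{align}
Note that the sum tends to $0$ as $D\to\infty$.
\end{step}

\begin{step}
Call $N$ admissible if each face of $\Lambda_N$ is at distance greater than $W+1$ from the grid hyperplanes parallel to it. At most $2d(2W+3)$ residues modulo $D$ are excluded. So there is an admissible $N$ among any $D$ consecutive integers.

For such $N$, each planar copy is either discarded or cut by an admissible square. We apply Lemma \ref{stable} to each cluster of Proposition \ref{ideal}. By part (iv) of that proposition, different clusters still do not touch after the perturbation. Different planar copies do not touch either. Hence the $N$-th finite volume motion exists on $[-L,\delta]$, and the same pairs collide in it as in the ideal motion.

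By Lemma \ref{geometry} (i), there is $k_0\geq1$ such that $Q_k$ is active for all $k\geq k_0$. Let
\begin{align*}
\kappa(N)=\min\{k\geq k_0: I(Q_k)\not\subset[-N,N]^2\}.
\end{align*}
Then $\kappa(N)\to\infty$ as $N\to\infty$, and $Q_{\kappa(N)}$ does not fire. Therefore, for $k_0\leq k<\kappa(N)$,
\begin{align}\label{parity}
Q_k\text{ fires if and only if }\kappa(N)-k\text{ is odd.}
\end{align}
\end{step}

\begin{step}
We claim that almost surely each parity of $\kappa(N)$ occurs for infinitely many admissible $N$.

Let $E_k$ be the event that the origin is within $\ell_k/4$, in the maximum norm, of the midpoint of a side of $Q_k$ perpendicular to $I(Q_k)$. Its probability is at least $1/64$. For $k\geq8$, it depends only on the position of $Q_{k-8}$ in $Q_k$. So the events $E_k,E_{k+8},E_{k+16},\dots$ are independent. Hence almost surely $E_k$ occurs for infinitely many even $k$ and infinitely many odd $k$.

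Suppose that $E_k$ occurs, $k>k_0$, and
\begin{align*}
9\ell_k/4\leq N<11\ell_k/4.
\end{align*}
Then $Q_{k-1}\subset[-N,N]^2$, but the far endpoint of $I(Q_k)$ is outside this square. Thus $\kappa(N)=k$. For large $k$, the above range contains an admissible $N$. This proves the claim.
\end{step}

\begin{step}
Let $N\to\infty$ through admissible values with a fixed parity of $\kappa(N)$. Every cell is a descendant of some $Q_k$ with $k\geq k_0$, and $Q_k\subset[-N,N]^2$ for large $N$. By \eqref{parity}, whether a given cell fires is therefore eventually independent of $N$.

By Proposition \ref{ideal} (ii), the same is true of the cluster of a given ball. A cluster moves as an isolated system, so the path of the ball is eventually independent of $N$. The limiting paths form a motion which satisfies (iii).

For one parity, $Q_{k_0}$ fires and its bullets are deflected by collisions. For the other parity, they move freely. So the two limits are different, which proves (ii).\qedhere
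\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
We fill the space left by the above example with samples of $\nu$. Choose a large integer $R$ such that
\begin{align*}
\Ent(\nu_{\Lambda_R}\mid\pi_{\Lambda_R})<(h(\nu)+\eta/2)|\Lambda_R|.
\end{align*}
Let $\nu'$ be $\nu_{\Lambda_R}$ conditioned on all speeds being below a large constant. By dominated convergence, we may assume that $\nu'$ satisfies the same inequality and is within $\eta/2$ of $\nu_{\Lambda_R}$ in total variation.

Lebesgue-almost every finite configuration has a motion for all times \cite{Al75}. So almost surely every subfamily of a sample of $\nu'$ has one. The number of balls in $\Lambda_R$ is bounded. By conservation of energy, all speeds in these motions are bounded by a constant $M_1\geq1$. Let $T=\eta\land(2M_1)^{-1}$.

Take the example of Theorem \ref{main} with $L=3$ and with $D$ a large multiple of $2R+3$. Multiply its velocities by $(L+\delta)/T$, a factor which does not depend on $D$. Refine the grid to a lattice of mesh $2R+3$, and center a translate of $\Lambda_R$ at each point of this lattice. Discard the cubes within distance $3$ of a strip or a hub in one of the planes. The expected fraction of discarded cubes is at most
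\begin{align*}
C(R)\sum_{k\geq0}\bigl(\ell_k^{-1}+\ell_k^{-2/3}\bigr),
\end{align*}
which tends to $0$ as $D\to\infty$. Put independent samples of $\nu'$ in the remaining cubes, and let $\mu$ be the law of the whole configuration. It is invariant and ergodic, for the same reason as before.

During $[0,T]$, a new ball moves by at most $1/2$. So it can meet only balls from its own cube, and part (ii) of Theorem \ref{main} remains true.

If $R$ and then $D$ are large, the fraction of space outside the retained cubes is as small as we wish, and so is the sum in \eqref{cost}. The argument which led to \eqref{cost} then gives $h(\mu)\leq h(\nu)+\eta$. Moreover, $\Delta$ lies in one retained cube with probability at least $1-\eta/2$. Since $\nu$ is translation invariant, the bound on total variation follows.
\end{proof}

\begin{remark}
The laws constructed here have long range correlations. Our argument does not decide whether the infinite volume limit exists for narrower classes of initial states, such as local equilibrium states. It does show that bounds on the specific entropy, the density and the velocities are not sufficient for this.
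\end{remark}

\section{Escape to infinity}

\begin{proof}[Proof of Theorem \ref{escape}]
A planar configuration can be embedded in $\R^d$, so we assume that $d=2$.

\setcounter{step}{0}
\begin{step}
We first prescribe the path of a tagged disc. Let $D$ be large, and then let $v$ be large. Put
\begin{align*}
u_i=2^iv\,\bigl(\sqrt3/2,\ (-1)^i/2\bigr),\qquad P_0=0,\qquad P_{i+1}=P_i+Du_i/|u_i|,\qquad\theta_i=-2D/|u_i|.
\end{align*}
The tagged disc is at $P_i$ at time $\theta_i$. Its velocity is $u_i$ on $(\theta_i,\theta_{i+1})$ and $u_0$ before $\theta_0$. It follows a zigzag and tends to infinity as $t\uparrow0$.

For $i\geq1$, the vector $z_i=u_i-u_{i-1}$ is orthogonal to $u_{i-1}$, because the speed doubles while the direction turns by $60^\circ$. Suppose that a bullet with velocity $z_i$ is at $P_i-z_i/|z_i|$ at time $\theta_i$. By Remark \ref{right}, the bullet stops and the tagged disc acquires the velocity $u_i$, as prescribed.
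\end{step}

\begin{step}
We supply each bullet by a fuse without a gate. Let $n$ be the largest multiple of $K$ such that $s_n\leq|z_i|$. By \eqref{speed}, $\lambda_i=|z_i|/s_n$ belongs to $[1,2]$. Take a fuse with this $n$ and with $t_n=0$. Place it along the half-line $\Gamma_i=\{P_i-pz_i:p\geq0\}$, pointing towards $P_i$, with $X_n$ at distance $10H$ from $P_i$. At time $t$, let the fuse be in the state corresponding to its own time
\begin{align*}
\lambda_i\bigl(t-\theta_i+(10H-1)/|z_i|\bigr).
\end{align*}
Then the bullet arrives as required in Step 1. We start the system at $t=-5L/4$. For large $v$, the own time of every fuse starts in $[-3L,-L]$ and stays in $[-3L,1]$ until $t=0$. So Lemma \ref{fuse} applies.

The half-lines $\Gamma_i$ leave the upper vertices of the zigzag in the direction $(-1/2,\sqrt3/2)$ and the lower vertices in the direction $(-1/2,-\sqrt3/2)$. They are at least $D/4$ apart. The half-line $\Gamma_i$ is also at least $D/4$ away from the path of the tagged disc, except for the two straight pieces which meet at $P_i$. These two pieces lie in the half-plane $\{x:(x-P_i)\cdot z_i\geq0\}$. The discs of the fuse, other than the released bullet, stay at distance at least $9H$ from this half-plane and within $A$ of $\Gamma_i$.

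It follows that no other collisions occur, and that the initial distances are at least $L$. The initial speeds are at most $\max(v,2\sigma)$.
\end{step}

\begin{step}
We identify the finite volume motions. The length of the $i$-th fuse grows like $4^i$, while $|P_i|\leq iD$. Its igniter starts at least $10A$ behind its other discs. So for all large $i$, the igniter has the largest initial maximum norm among the discs of this fuse. Hence, for large $N$, every fuse is either kept entirely or has lost its igniter. In the latter case its discs move freely, by Lemma \ref{fuse} (i).

Fix $i$. For large $N$, the tagged disc and the first $i+1$ fuses are kept. The finite volume motion then exists up to time $\theta_i$, and these discs move as in Step 2 until that time. Since $i$ is arbitrary and $\theta_i\uparrow0$, the theorem follows after shifting and rescaling time.\qedhere
\end{step}
\end{proof}

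\section{Appendix}

We prove the stability estimate used for Theorem \ref{main}. Losing a constant factor at each collision would give a tolerance $e^{-C\ell}$, and the series in \eqref{cost} would diverge. We do better by using the fact that the total time is bounded.

\begin{lemma}\label{stable}
For every $d$ and $M\geq1$, the following holds for all sufficiently large $\ell$. Consider a motion of at most $M\ell$ balls in $\R^d$, on an interval of length at most $M$, with at most $M\ell$ collisions and with speeds at most $M\ell^{1/2}$. Assume that:
\begin{enumerate}[(a)]
\item at every collision, $|u\cdot\bn|\geq|u|/2\geq1$;
\item the collision times of any one ball are at least $\ell^{-2}$ away from each other and from the endpoints of the interval;
\item each pair $i,j$ collides at most once, at a time $t_{ij}$ (with $t_{ij}=\infty$ if it does not collide), and for all $t$,
\begin{align}\label{margin}
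|x_i(t)-x_j(t)|\geq1+\bigl(|t-t_{ij}|\land\ell^{-2}\bigr).
\end{align}
\end{enumerate}
Change each initial position and velocity by at most $\exp(-\ell^{4/5})$. Then the new configuration has a motion on the same interval, the same pairs collide, and each path changes by at most $\ell^{-10}$.
\end{lemma}

\begin{proof}
First consider one collision, occurring at time $t_c$. Write a nearby incoming relative motion of the pair as $r+(t-t_c)u$. Contact occurs at time $t_c+\theta$, where $\theta=\theta(r,u)$ is the smaller root of $|r+\theta u|=1$. The outgoing relative motion is $r'+(t-t_c)u'$, where
\begin{align*}
\bn=r+\theta u,\qquad r'=r+2\theta(u\cdot\bn)\bn,\qquad u'=u-2(u\cdot\bn)\bn.
\end{align*}
The motion of the center of mass is unchanged.

At the unperturbed data, $\theta=0$, and the discriminant $(r\cdot u)^2-|u|^2(|r|^2-1)$ equals $(u\cdot\bn)^2\geq1$. Also $2\leq|u|\leq2M\ell^{1/2}$. So there is an absolute constant $p$ such that, for large $\ell$, the functions $\theta,r',u'$ are smooth in the $\ell^{-p}$-neighborhood of these data, with first and second derivatives bounded by $\ell^p$.

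At the unperturbed data we have $d\theta=-(\bn\cdot dr)/(u\cdot\bn)$. Thus $|d\bn|\leq3|dr|$ by (a). If $J$ is the reflection in $\bn^\perp$, then
\begin{align}\label{derivative}
dr'=J\,dr,\qquad |du'-J\,du|\leq4|u|\,|d\bn|\leq24M\ell^{1/2}|dr|.
\end{align}

Now assign to each ball the affine function given by its perturbed initial data. Go through the unperturbed collisions in chronological order, breaking ties arbitrarily. At each of them, update the affine functions of the two balls by the above formulas, ignoring all other balls. Let $\xi(t)$ and $\eta(t)$ be the differences between the perturbed and unperturbed values and slopes of the current affine functions, collected over all balls. Put
\begin{align*}
\mathcal E(t)=|\xi(t)|+\ell^{-3/4}|\eta(t)|.
\end{align*}

Over a time $t$ without collisions, $\mathcal E$ grows at most by the factor $\exp(\ell^{3/4}t)$. At a collision, $J$ acts isometrically on both $\xi$ and $\eta$. So \eqref{derivative} and Taylor's formula show that $\mathcal E$ grows at most by the factor $1+25M\ell^{-1/4}$, as long as $\mathcal E\leq\ell^{-p-3}$. By induction,
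\begin{align*}
\mathcal E(t)\leq2(M\ell)^{1/2}\exp\bigl(-\ell^{4/5}+M\ell^{3/4}+25M^2\ell^{3/4}\bigr).
\end{align*}
For large $\ell$, the right hand side is smaller than any fixed negative power of $\ell$. Hence the condition on $\mathcal E$ holds throughout the induction. The shifts $\theta$ of the collision times are also smaller than any fixed negative power of $\ell$.

Let each ball pass from one affine function to the next at the shifted time. By (b), these times occur in the original order for each ball. We obtain continuous paths within $\ell^{-10}$ of the original ones.

By \eqref{margin}, the new paths of balls $i$ and $j$ are more than $1$ apart unless $|t-t_{ij}|\leq\ell^{-2}/2$. In this window neither ball has another change of velocity. So the pair performs an exact two-body collision, with a single contact. The new paths therefore form a motion with the required properties.
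\end{proof}

\end{document}
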